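\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PShv}{PShv}
\DeclareMathOperator{\Ar}{Ar}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Et}{\operatorname{\acute{E}t}}
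\newcommand{\Spet}{\operatorname{Sp\acute{e}t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PR}{\mathsf{Pr}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Sys}{\mathsf{Sys}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The sheaves--spectrum adjunction for toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki proved that the functor taking a locale to its symmetric monoidal
$\infty$-category of sheaves has a right adjoint, the smashing spectrum,
and observed that the analogous statement for toposes is false.
We show that the adjunction does extend if sheaves may take values in higher
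categories. After fixing a cutoff cardinal, the functor taking an $n$-topos
to its symmetric monoidal $(\infty,n+1)$-category of sheaves of presentable
$n$-categories has a right adjoint, and no lower level works.
For arbitrary $\infty$-toposes the adjunction holds with values in Stefanich
rings, and the right adjoint is an $\infty$-topos of \'etale algebras.

We also prove a Tannaka duality theorem: taking sheaves of presentable
categories is fully faithful on all $\infty$-toposes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From locales to toposes}

By the main theorem of Aoki~\cite{Aoki}, the functor
\[
  \Shv\colon\mathsf{Loc}^{\op}\to\CAlg(\PR^{\mathrm L})
\]
has a right adjoint, the unstable smashing spectrum, whose opens are the
coidempotent objects. In particular, $\Shv$ turns fiber products of locales
into relative tensor products. It is pointed out there that this K\"unneth
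formula already fails for $1$-toposes. Hence the adjunction cannot be extended
to them with the same target.

Several results suggest raising the categorical level of the target.
Pitts~\cite{Pitts} related $1$-toposes to sup-lattice-enriched categories of
relations by an adjunction and used it to compute pullbacks.
Martini--Wolf~\cite{MW} expressed pullbacks of $\infty$-toposes as tensor
products of presentable categories internal to the base.
Stefanich~\cite{StePr} introduced presentable $n$-categories, and
Scholze--Stefanich~\cite{Scholze} built a geometry, that of \emph{Gestalten},
whose rings have one symmetric monoidal presentable $n$-category for every~$n$.
This leads to the following:

\begin{question}
Is there a sheaves--spectrum adjunction for $n$-toposes, where
$0\leq n\leq\infty$? If so, which categorical level does it require?
\end{question}

We answer both parts.

\subsection{Results}

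From now on, ``category'' means $\infty$-category and ``topos'' means
$\infty$-topos. We fix an arbitrary uncountable regular cardinal~$\kappa$.
Let $\PR$ be the category of $\kappa$-compactly generated categories and
functors preserving colimits and $\kappa$-compact objects.
As in~\cite{AokiPr}, put $1\PR=\PR$ and $(n+1)\PR=\Mod_{n\PR}(\PR)$.
A \emph{Stefanich ring} is a sequence $A_n\in\CAlg(n\PR)$, $n\geq1$, with
equivalences $A_n\simeq\End_{A_{n+1}}(\one)$. These form a category~$\St$.

A \emph{$\kappa$-topos} is a topos in~$\PR$ whose $\kappa$-compact objects are
closed under finite limits. Let $\Top^{\op}$ be the category of
$\kappa$-toposes and left exact morphisms of~$\PR$, and let
$\Top_n\subset\Top$ be spanned by the $n$-localic ones, which we identify with
$n$-toposes. Any small diagram of toposes lies in $\Top$ once $\kappa$ is large
enough; see Lemma~\ref{cutoff}.

For $\cX\in\Top$, put $1\Shv(\cX)=\cX$. Inductively, $(n+1)\Shv(\cX)$ consists
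of sheaves of modules over $U\mapsto n\Shv(\cX_{/U})$ whose restriction
functors have left adjoints satisfying base change and the projection formulas.
These assemble into a Stefanich ring $\infty\Shv(\cX)$; see
Definition~\ref{sheaves}.

\begin{Theorem}\label{main}
The functor $\infty\Shv\colon\Top^{\op}\to\St$ has a right adjoint $\Spet$.
It carries $A$ to the $\kappa$-topos whose $\kappa$-compact objects form the
opposite of the category of \'etale $A$-algebras.
\end{Theorem}

We call $\Spet(A)$ the \emph{\'etale spectrum} of~$A$.
For an $n$-topos, finitely many levels suffice, and we determine how many:

\begin{Theorem}\label{finite}
Let $n\geq0$.
\begin{enumerate}
\item The functor
$(n+1)\Shv\colon\Top_n^{\op}\to\CAlg((n+1)\PR)$
has a right adjoint, the $n$-localic reflection of the \'etale spectrum.
\item For $1\leq k\leq n$, the functor
$k\Shv\colon\Top_n^{\op}\to\CAlg(k\PR)$ does not preserve pushouts.
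Hence it has no right adjoint, and no finite level can replace $\infty$ in
Theorem~\ref{main}.
\end{enumerate}
\end{Theorem}

The case $n=0$ is Aoki's adjunction with a cutoff.
Although the adjunction needs more and more levels, reconstruction needs only two:

\begin{Theorem}\label{tannaka}
The functor $2\Shv\colon\Top^{\op}\to\CAlg(2\PR)$ is fully faithful.
\end{Theorem}

No truncatedness or hypercompleteness is assumed here. The level is optimal:
geometric realization of simplicial spaces preserves colimits and finite
products but is not left exact, so $1\Shv$ is not full.
Combining the last two theorems gives the exact analog for $1$-toposes of the
picture for locales:

\begin{corollary}
The functor $2\Shv$ identifies $\Top_1^{\op}$ with a coreflective subcategory
of $\CAlg(2\PR)$.
\end{corollary}

\begin{remark}
Two points remain open. First, we do not know whether $k\Shv$ is fully faithful
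on all toposes for $3\leq k\leq\infty$. In particular, we do not prove that the
left adjoints in Theorem~\ref{main}, and in Theorem~\ref{finite} for $n\geq2$,
are fully faithful. Second, we do not show that $\Spet$ stabilizes as $\kappa$
grows, whereas the adjunction of~\cite{Aoki} needs no cutoff. Some care is
required at higher levels, since without a cutoff $\End(\one)$ need not be
presentable~\cite{AokiPr}.
\end{remark}

\begin{remark}
The tower defining $\infty\Shv$ is an instance of the iterated kernel
construction of Scholze--Stefanich
(\cite[Proposition~9.5]{Scholze}; see also~\cite[Example~2.5.11]{RC}),
which is close to the higher correspondences of~\cite{SteCorr}.
Our suave and \'etale maps, and our use of ambidexterity, are modeled on their
theory. We prove what we need about these notions directly.
To our knowledge, Theorems~\ref{main} and~\ref{tannaka} and the cases $n\geq1$
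of Theorem~\ref{finite} are new, apart from the failure of the K\"unneth formula
for $k=1$ noted in~\cite{Aoki}.
The loop space induction in Section~\ref{ss:optimal} parallels the study of
$n$-affineness in~\cite{PPS}. Theorem~\ref{frobenius} is an analog of two
classical results: an open map of locales with open diagonal is
\'etale~\cite{JT}, and Frobenius objects in profunctors are groupoids~\cite{WW}.
\end{remark}

\subsection{Organization of this paper}

Section~\ref{s:sys} constructs a universal way to raise the level of a
coefficient system. Section~\ref{s:spet} iterates it to prove
Theorem~\ref{main}. Sections~\ref{s:finite} and~\ref{s:tannaka} prove
Theorems~\ref{finite} and~\ref{tannaka}.

\subsection*{Conventions}

We write $\cS$ for the category of spaces, $\mathcal C_\kappa$ for the
$\kappa$-compact objects of~$\mathcal C$, and $*$ for a final object.
The right and left adjoints of a functor $f^*$ are $f_*$ and~$f_\sharp$.
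For $V\to U$, we write $p_1,p_2\colon V\times_UV\to V$ for the projections and
$\Delta$ for the diagonal. For an object $V$ of a slice, the corresponding
lowercase letter $v$ denotes its structure map.

\section{Systems of categories}\label{s:sys}

Throughout this section, $E$ is a small category with finite limits.
After some preliminaries, we study functors on $E^{\op}$ whose transition maps
have left adjoints. The main result is Theorem~\ref{plus}.

\subsection{Presentable 2-categories}

We recall some facts from~\cite[Section~2.1]{AokiPr}.
The functor $(-)_\kappa$ identifies $\PR$ with the category of small categories
with $\kappa$-small colimits. Limits and $\kappa$-filtered colimits of these are
computed on underlying categories, and $\PR$ is an object of $\CAlg(\PR)$. Put
\[
  \R_1=\CAlg(\PR),\qquad \R_2=\CAlg(2\PR)=(\R_1)_{\PR/}.
\]
For $\cV\in\R_1$, the functor $R\mapsto\Mod_R(\cV)$ from $\CAlg(\cV)$ to
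$(\R_1)_{\cV/}$ is fully faithful, with right adjoint $f^*\mapsto f_*\one$.
For $\cV=\PR$ we denote this adjunction by
$\Sigma\colon\R_1\rightleftarrows\R_2:\Omega$.

Any $\cW\in\R_2$ is a $2$-category via $\PShv\colon\mathsf{Cat}\to\PR$.
The right adjoint $\Gamma\colon\cW\to\PR$ of its structure map is a lax
symmetric monoidal $2$-functor, with $\Gamma\one=\Omega\cW$ and
$(\Gamma M)_\kappa=\Hom(\one,M)$.
The subcategory \emph{generated} by some objects of~$\cW$ is their closure under
colimits and tensors with objects of~$\PR$. We write $\langle\one\rangle$ for
the one generated by the unit. The unit is \emph{atomic} if $\Gamma$ preserves
colimits and tensors.

\begin{lemma}\label{ff}
Let $\theta\colon\cW\to\cW'$ be a morphism in $\R_2$ between objects with atomic
units. If $\cW$ is generated by dualizable objects on which
$\Gamma\to\Gamma\theta$ is an equivalence, then $\theta$ is fully faithful.
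In particular, the counit $\iota\colon\Sigma\Omega\cW'\to\cW'$ is fully faithful
with image $\langle\one\rangle$, and $\Gamma\iota\simeq\id$.
\end{lemma}

\begin{proof}
By atomicity, $\Gamma\to\Gamma\theta$ is an equivalence on all objects.
Applying this to $M^\vee\otimes N$ for a generator $M$ shows that $\theta$
preserves the $\PR$-valued mapping object from $M$ to~$N$. The objects $M$
with this property are closed under colimits and tensors.
\end{proof}

\subsection{Toposes with a cutoff}

Morphisms $\cX\to\cY$ in $\Top^{\op}$ are the same as functors
$\cX_\kappa\to\cY_\kappa$ preserving finite limits and $\kappa$-small colimits.

\begin{lemma}\label{cutoff}
Any left exact localization of $\PShv(E)$ generated by maps between
$\kappa$-compact objects is a $\kappa$-topos. In a $\kappa$-topos, truncation
preserves $\kappa$-compact objects.
\end{lemma}

\begin{proof}
Model $E$ as a simplicial set. By a countable closure argument, it is the
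$\kappa$-filtered union of $\kappa$-small simplicial subsets $E_i$ that are
categories with finite limits preserved by the inclusion.
A presheaf on $E_i$ is $\kappa$-compact if and only if its values are.
Since $\kappa$ is uncountable, this condition is stable under finite limits and
truncation. We have $\PShv(E)_\kappa=\varinjlim_i\PShv(E_i)_\kappa$, and the left
Kan extensions involved are left exact, hence also commute with truncation.
So $\PShv(E)_\kappa$ is closed under both operations.

For a localization $L$ as in the statement, a cospan of $\kappa$-compact objects
is a retract of the image under $L$ of a cospan in $\PShv(E)_\kappa$. Its limit is
therefore $\kappa$-compact. For the last assertion, a $\kappa$-topos $\cY$ is a
left exact localization of $\PShv(\cY_\kappa)$ by a morphism in~$\PR$.
\end{proof}

\subsection{Spans}

\begin{definition}
A functor from $E^{\op}$ to a $2$-category is \emph{adjointable} if every $f^*$
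has a left adjoint $f_\sharp$ and these satisfy base change for pullback squares.
A natural transformation is \emph{adjointable} if it commutes with the~$f_\sharp$.

For $\cW\in\R_2$, a \emph{$\cW$-valued system} is a functor
$D\colon E^{\op}\to\CAlg(\cW)$ that is adjointable as a functor to~$\cW$ and whose
left adjoints satisfy the projection formula. It is \emph{multiplicative} if it
preserves finite coproducts. A \emph{system} is a $\PR$-valued system.
Systems and adjointable transformations form a category $\Sys(E)$.
\end{definition}

The following combines two known universal properties.

\begin{proposition}\label{spans}
There are an object $\cK(E)\in\R_2$ and a multiplicative $\cK(E)$-valued system
$U\mapsto[U]$ with the following properties.
\begin{enumerate}
\item Morphisms $\cK(E)\to\cW$ in $\R_2$ correspond to multiplicative
$\cW$-valued systems.
\item The formula $M(U)=\Gamma([U]\otimes M)$ identifies $\cK(E)$ with the
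$2$-category of adjointable functors $E^{\op}\to\PR$ and adjointable
transformations. It also identifies $\CAlg(\cK(E))$ with $\Sys(E)$.
Limits, colimits, and tensors in $\cK(E)$ are pointwise.
The objects $[U]$ are self-dual generators, and $[U](T)=\PShv(E_{/T\times U})$.
\item The category $\Hom(M\otimes N,P)$ is a full subcategory of the category of
natural transformations $M(U)_\kappa\times N(V)_\kappa\to P(U\times V)_\kappa$
of functors on $E^{\op}\times E^{\op}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbb S(E)$ be the symmetric monoidal $2$-category of spans, with
$\Hom(U,V)=E_{/U\times V}$. It is equivalent to its opposite, and its objects are
self-dual. For any $2$-category $\mathbb D$, restriction along
$E^{\op}\to\mathbb S(E)$ identifies the $2$-category of $2$-functors
$\mathbb S(E)\to\mathbb D$ with the locally full sub-$2$-category of adjointable
functors and adjointable transformations. Likewise, lax symmetric monoidal
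$2$-functors to~$\cW$ correspond to $\cW$-valued systems, and the strong ones to
multiplicative systems. This is due to Macpherson and Stefanich
\cite{Mac,SteCorr}; we use it in the form of \cite[Theorems~A and~B]{CLL}.

Let $\cK(E)$ be the category of $\PR$-valued enriched presheaves on
$\mathbb S(E)$, with Day convolution. Its commutative algebras are the lax
symmetric monoidal presheaves, and colimit-preserving $\PR$-linear symmetric
monoidal functors out of it correspond to symmetric monoidal $2$-functors out of
$\mathbb S(E)$; see \cite{Hinich} and \cite[Section~4.1]{Stockall}.
Such a functor to~$\cW$ preserves $\kappa$-compact objects, because the
generators $[U]$ are dualizable. This gives (1) and~(2).
Part~(3) follows from the universal property of Day convolution and from
$\mathbb S(E)\times\mathbb S(E)\simeq\mathbb S(E\times E)$.
\end{proof}

\subsection{Categorification}

\begin{definition}
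A \emph{$2$-system} is a functor $F\colon E^{\op}\to\R_2$ whose underlying
functor to $\R_1$ is a system and such that, for each $f\colon V\to U$, the counit
$f_\sharp\one\to\one$ has a right adjoint in the $2$-category $F(U)$.
We write $\Sys_2(E)$ for the category of $2$-systems and adjointable
transformations. We put $[V]_U=f_*\one\in\CAlg(F(U))$.
\end{definition}

\begin{lemma}\label{ambi}
Let $F$ be a $2$-system.
\begin{enumerate}
\item We have $f_*\simeq f_\sharp$, and the $f_*$ satisfy base change and the
projection formula. A natural transformation of $2$-systems is adjointable if and
only if it commutes with the~$f_*$.
\item The object $f_\sharp\one$ is dualizable, and $\one\to f_*\one$ has a left
adjoint.
\item The functor $V\mapsto[V]_U$ is a multiplicative $F(U)$-valued system on
$E_{/U}$.
\item Applying $\Omega$ pointwise defines a functor
$\Omega\colon\Sys_2(E)\to\Sys(E)$.
\end{enumerate}
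\end{lemma}

\begin{proof}
By the projection formula, $f_\sharp$ is a $2$-functor and the counit
$\epsilon\colon f_\sharp f^*M\to M$ is the tensor product of $M$ with
$f_\sharp\one\to\one$. So $\epsilon$ has a right adjoint $\epsilon^R$, natural
in~$M$. By base change, the unit $\eta\colon N\to f^*f_\sharp N$ is obtained by
applying $p_{1\sharp}$ to the counit $\Delta_\sharp\Delta^*p_2^*N\to p_2^*N$.
So it has a right adjoint $\eta^R$, natural in~$N$.
Passing to right adjoints in the triangle identities shows that both triangle
composites for $(\epsilon^R,\eta^R)$ are equivalences. Hence $\epsilon^R$ exhibits
$f_\sharp$ as a right adjoint of~$f^*$.

Given a commutative square of $2$-functors with two parallel sides of the
form~$f^*$, the mate formed from $\epsilon^R,\eta^R$ is objectwise right adjoint
to the mate formed from $\epsilon,\eta$. So one is invertible if and only if the
other is. Applying this to base change squares, to $M\otimes-$, and to naturality
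squares proves~(1). Part~(2) follows from
$\underline{\Hom}(f_\sharp\one,M)\simeq f_*f^*M\simeq f_*\one\otimes M$ and the
description of the unit as~$\epsilon^R$.

For $g\colon W\to V$ over $U$, the map $[V]_U\to[W]_U$ is obtained by applying the
lax symmetric monoidal $2$-functor $v_*$ to $\one\to g_*\one$. It thus has a
$[V]_U$-linear left adjoint. By~(1), the pullback square of $g_1$ and $g_2$ over
$V$ is sent to $v_*$ of the tensor product of the maps $\one\to g_{i*}\one$.
Such a square satisfies base change, and the case $V=U$ gives multiplicativity.
This proves~(3).

Finally, $\Omega F(V)=\Gamma[V]_*$, so $\Omega F$ is a system.
A morphism $\theta$ of $2$-systems preserves $[V]_*$, and the $2$-natural
transformation $\Gamma\to\Gamma\theta$ commutes with adjoints. This proves~(4).
\end{proof}

\begin{theorem}\label{plus}
The functor $\Omega\colon\Sys_2(E)\to\Sys(E)$ has a fully faithful left adjoint
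$D\mapsto D^+$, given by
\[
  D^+(U)=\Mod_{D|_U}(\cK(E_{/U})).
\]
A $2$-system $F$ lies in its essential image if and only if every $F(U)$ has an
atomic unit and is generated by the objects $[V]_U$.
\end{theorem}

We first treat the initial system.

\begin{lemma}\label{initial}
The functor $\cK^\bullet\colon U\mapsto\cK(E_{/U})$ is an initial object of
$\Sys_2(E)$.
\end{lemma}

\begin{proof}
Let $f\colon V\to U$. For $W\in E_{/V}$ and $Z\in E_{/U}$, we have
$W\times_UZ\simeq W\times_V(Z\times_UV)$. Hence
$f^*\colon\mathbb S(E_{/U})\to\mathbb S(E_{/V})$ has $W\mapsto W$ as both a left
and a right adjoint. Passing to presheaves gives $\PR$-linear adjoints on
$\cK^\bullet$ with $f_\sharp[W]\simeq[W]\simeq f_*[W]$.
Base change and the projection formula hold on generators, hence in general.
The counit $[V]\to\one$ is left adjoint to $\one\to[V]$.
So $\cK^\bullet$ is a $2$-system, with $[V]_U=[V]$.

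Let $F$ be a $2$-system and $q\colon\mathcal A\to E^{\op}$ the cocartesian
fibration classified by $\CAlg(F(-))$. It is also cartesian, via the~$f_*$.
By Proposition~\ref{spans}(1), a natural transformation
$\theta\colon\cK^\bullet\to F$ amounts to a functor
$G\colon\Ar(E)^{\op}\to\mathcal A$ over the target projection that preserves
cocartesian edges and is a multiplicative system on each fiber.
Here $G(W\to U)=\theta[W]_U$.

If $\theta$ commutes with the $f_*$, then
\[
  G(W\to U)\to w_*G(W\to W)=w_*\one
\]
is an equivalence for every $w\colon W\to U$. Conversely, this condition implies
that $\theta$ commutes with each $f_*$ on generators, hence everywhere.
The condition says that $G$ is a $q$-right Kan extension from the reflective
subcategory $E^{\op}\subset\Ar(E)^{\op}$ of identity arrows. On that subcategory,
$G$ is the section of initial algebras, which is unique.
By \cite[Proposition~4.3.2.15]{HTT}, the space of such Kan extensions is
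contractible. The Kan extension is $(w\colon W\to U)\mapsto w_*\one$, and it has
the required properties by Lemma~\ref{ambi}(1) and~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plus}]
Regard $D$ as a commutative algebra in $\cK(E)$ and put
$D^+=\cK^\bullet\otimes_{\cK(E)}\Mod_D(\cK(E))$. This has the stated values.
The adjunctions in $\cK^\bullet$ are $\cK(E)$-linear, so $D^+$ is a $2$-system and
$\cK^\bullet\to D^+$ is adjointable. Each $D^+(U)$ has an atomic unit and is
generated by the $[V]_U$.

Let $F$ be a $2$-system, and let $\theta\colon\cK(E)\to F(*)$ come from
Lemma~\ref{initial}. By checking on generators, a transformation $D^+\to F$ is
adjointable if and only if its restriction to $\cK^\bullet$ is. Therefore
\[
  \Map(D^+,F)\simeq\Map_{\cK(E)/}(\Mod_D(\cK(E)),F(*))
  \simeq\Map_{\Sys(E)}(D,\theta_*\one).
\]
Since $[U]$ is dualizable,
$(\theta_*\one)(U)\simeq\Gamma(\theta[U])\simeq\Omega F(U)$.
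This gives the adjunction. For $F=D^+$ we have $\theta_*\one=D$, so the unit is an
equivalence.

If $F$ satisfies the two stated conditions, then the counit
$(\Omega F)^+(U)\to F(U)$ is fully faithful by Lemma~\ref{ff}, and its image
contains generators. So it is an equivalence.
\end{proof}

\section{The \'etale spectrum}\label{s:spet}

We first identify families of \'etale algebras with towers of $2$-systems.
We then show that descent for such a tower is detected on its first level.
Theorem~\ref{main} follows from these two facts.

\subsection{\'Etale algebras}

By the adjunction $\Sigma\dashv\Omega$, we have
$\CAlg((n+1)\PR)\simeq\R_2\times_{\R_1}\CAlg(n\PR)$.
So a Stefanich ring is the same as objects $A_1\in\R_1$ and
$A_2,A_3,\dotsc\in\R_2$ with equivalences $A_n\simeq\Omega A_{n+1}$ in~$\R_1$.
The category $\St$ is presentable and its limits are levelwise.
The functor $A\mapsto A_n$ to $\CAlg(n\PR)$ has a fully faithful left adjoint,
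whose image consists of the $A$ with $\Sigma A_k\simeq A_{k+1}$ for all $k\geq n$.

The functor $\Omega\colon(\R_1)_{A_{n+1}/}\to(\R_1)_{A_n/}$ is the composite of
$f^*\mapsto f_*\one$ and $\Gamma$. Hence
\begin{equation}\label{relative}
  \St_{A/}\simeq\varprojlim_n(\R_1)_{A_n/}\simeq\varprojlim_n\CAlg(A_{n+1}).
\end{equation}
Here $f\colon A\to B$ corresponds to the algebras
$(B/A)_n=f_*\one\in\CAlg(A_{n+1})$, which satisfy $\Gamma(B/A)_n=B_n$.
Restriction along $g\colon A\to A'$ is given levelwise by~$g_*$.

\begin{definition}
A morphism in $\St$ is \emph{suave} if every pushout $f\colon A\to B$ of it
satisfies the following:
\begin{enumerate}
\item For $n\geq1$, the functor $f^*\colon A_n\to B_n$ has a left adjoint
$f_\sharp$ that satisfies the projection formula and base change for all further
pushouts.
\item For $n\geq2$, the counit $f_\sharp\one\to\one$ has a right adjoint in~$A_n$.
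\end{enumerate}
It is \emph{\'etale} if it and all its iterated codiagonals are suave.
We write $\Et(A)\subset(\St_{A/})^{\op}$ for the full subcategory of \'etale
$A$-algebras.
\end{definition}

Suave maps are stable under pushout and composition. The codiagonal of a composite
is a composite of pushouts of codiagonals, so by induction the same holds for
\'etale maps. A map $B\to C$ of \'etale $A$-algebras factors as
$B\to B\otimes_AC\to C$ and is therefore \'etale.
Thus $\Et(A)$ has finite limits, which are preserved by base change in~$A$.

\begin{proposition}\label{criterion}
For $\Phi\colon E^{\op}\to\St$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ carries maps to \'etale maps and pullback squares to pushout squares.
\item $\Phi_n$ is a $2$-system for every $n\geq2$.
\end{enumerate}
A natural transformation between such functors is levelwise adjointable if and
only if its naturality squares are pushouts.
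\end{proposition}

\begin{proof}
That (1) implies (2), and the ``if'' part of the last assertion, hold by definition.
Assume~(2). Let $f\colon A\to B$ be the image of a map in~$E$, and put
$R_n=(B/A)_n$. By Lemma~\ref{ambi}(2), the unit $\one\to R_n$ has a left adjoint
$\epsilon_n$ in $A_{n+1}$ for all $n\geq1$.

Let $g\colon A\to A'$ be arbitrary. The functor
$f'^*\colon A'_n\to\Gamma(g^*R_n)$ has the $A'_n$-linear left adjoint
$f'_\sharp=\Gamma(g^*\epsilon_n)$. Since $\Gamma\to\Gamma g^*$ is $2$-natural,
these left adjoints are compatible with change of~$A'$.
In particular, $f'_\sharp\one\simeq g^*f_\sharp\one$.
For $n\geq2$, this object is dualizable and its counit has a right adjoint.
Taking duals shows that the base change map
\[
  g^*R_{n-1}=g^*f_*\one\to f'_*\one
\]
is an equivalence. So $(g^*R_n)_n$ is an object of the limit~\eqref{relative}
for~$A'$. It is the pushout of $B$, because $g^*$ is left adjoint to $g_*$ on each
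level. Hence $f$ is suave.

It also follows that a commutative square with sides $f$, $g$, and $A'\to B'$ is a
pushout if and only if $g^*(B/A)_n\to(B'/A')_n$ is an equivalence for all~$n$.
By Lemma~\ref{ambi}(1), this holds for images of pullback squares and for
naturality squares of levelwise adjointable transformations.
Thus $\Phi$ carries iterated diagonals to iterated codiagonals, and $f$ is \'etale.
\end{proof}

In particular, if $B$ is \'etale over $A$, then each $(B/A)_n$ is dualizable, hence
$\kappa$-compact. By \eqref{relative}, the category $\Et(A)$ is essentially small.

Let $\Sys_\infty(E)$ be the category of the functors and transformations in
Proposition~\ref{criterion}. Its two descriptions give the following:

\begin{corollary}\label{tower}\leavevmode
\begin{enumerate}
\item The functor $\Sys_\infty(E)\to\St$, $\Phi\mapsto\Phi(*)$, is the left
fibration whose fiber over $A$ is the space of left exact functors $E\to\Et(A)$.
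\item The functor $\Sys_\infty(E)\to\Sys(E)$, $\Phi\mapsto\Phi_1$, has the fully
faithful left adjoint $D\mapsto D^\infty=(D,D^+,D^{++},\dotsc)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) restates the first description. By the second, $\Sys_\infty(E)$ is the
limit of
\[
  \Sys(E)\xleftarrow{\Omega}\Sys_2(E)\to\Sys(E)\xleftarrow{\Omega}\Sys_2(E)\to\dotsb,
\]
where the rightward arrows are forgetful. Now (2) follows from Theorem~\ref{plus}.
\end{proof}

\subsection{Descent}

Let $\cX$ be a $\kappa$-topos and $E=\cX_\kappa$. We call $M\in\cK(E)$ a
\emph{sheaf} if it carries $\kappa$-small colimits in $E$ to limits in~$\PR$.
An object $x\in M(T)_\kappa$ is a morphism $\one\to M|_T$ in $\cK(E_{/T})$.
On sections over $T$, this is the colimit-preserving functor
\[
  \mu_x\colon\PShv(E_{/T})\to M(T),\qquad V\mapsto v_\sharp v^*x .
\]

\begin{lemma}\label{sheaf}
The object $M$ is a sheaf if and only if every $\mu_x$ factors through the
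localization $\cX_{/T}$, i.e., preserves $\kappa$-small colimits on $E_{/T}$.
\end{lemma}

\begin{proof}
Put $N=M(-)_\kappa$ and extend it to $\PShv(E)$ by limits.
For $w\colon K\to T$ in $\PShv(E)$ and $x,y\in N(T)$, we have
$\Map(w^*x,w^*y)\simeq\Map(\mu_x(K),y)$. This gives the ``only if'' direction.

For the converse, call $w$ a \emph{local equivalence} if the left exact functor
$\PShv(E)\to\cX$ inverts it. The formula above shows that $w^*$ is fully faithful
for a local equivalence with representable target. By taking limits over the
target, this holds for every local equivalence. If such a $w$ has a section~$s$,
then $s^*$ is fully faithful as well, so $w^*$ is an equivalence.

Let $U$ be the colimit in $E$ of a $\kappa$-small diagram $(U_i)$, and let $K$ be
its colimit in $\PShv(E)$. For the local equivalence $w\colon K\to U$, the functor
$w^*$ has the left adjoint $(x_i)\mapsto\varinjlim_iu_{i\sharp}x_i$, which commutes
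with base change along each $U_j\to U$. After this base change $w$ has a section.
So the unit $x\to w^*w_\sharp x$ becomes an equivalence on $K\times_UU_j$, and hence
on~$U_j$. Therefore $w^*$ is an equivalence.
\end{proof}

Let $\cO=\cO_\cX$ be the system $U\mapsto\cX_{/U}$, with cartesian monoidal
structures.

\begin{corollary}\label{idem}
For a system $D$, the following are equivalent: $D$ is a sheaf; the functor
$E_{/T}\to D(T)$, $V\mapsto v_\sharp\one$, preserves $\kappa$-small colimits for
all~$T$; there is a morphism $\cO\to D$. Such a morphism is unique.
Thus $\cO$ is an idempotent algebra in $\cK(E)$. Its modules are exactly the sheaves.
\end{corollary}

\begin{proof}
We have $\mu_x=\mu_\one\otimes x$, and $\cO$ is the pointwise localization of the
initial system $\PShv(E_{/-})$ appearing in Lemma~\ref{sheaf}. This gives all but
the last assertion. If $M$ is a module, then every $\one\to M|_T$ factors through
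$\cO|_T$, so $M$ is a sheaf. If $M$ is a sheaf, then so is
$\underline{\Hom}(M,M)$. Its unit then factors through~$\cO$, which makes $M$ a
retract of $\cO\otimes M$.
\end{proof}

\begin{proposition}\label{descent}
For $\Phi\in\Sys_\infty(E)$, the system $\Phi_1$ is a sheaf if and only if $\Phi$
carries $\kappa$-small colimits to limits in~$\St$.
\end{proposition}

\begin{proof}
Since limits are levelwise, it suffices to show that if $\Phi_n$ is a sheaf, then so
is $\Phi_{n+1}$. Let $\theta\colon\cK(E_{/T})\to\Phi_{n+1}(T)$ be the canonical map,
and let $M\in\Phi_{n+1}(T)$. Then $\theta_*M$ is a module over
$\theta_*\one=\Phi_n|_T$, hence a sheaf. Since
\[
  \Map(v_\sharp\one,M)\simeq\Map(\one,[V]_T\otimes M)\simeq(\theta_*M)(V)_\kappa^{\simeq},
\]
the functor $V\mapsto v_\sharp\one$ preserves $\kappa$-small colimits.
We conclude by Corollary~\ref{idem}.
\end{proof}

\begin{definition}\label{sheaves}
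We put $\infty\Shv(\cX)=\cO^\infty(*)$ and write $n\Shv(\cX)$ for its $n$th level.
\end{definition}

By Theorem~\ref{plus}, we have $\cO^\infty(U)\simeq\infty\Shv(\cX_{/U})$.
By Corollary~\ref{idem}, $2\Shv(\cX)\subset\cK(E)$ is the full subcategory of
sheaves. It is the $\kappa$-compactly generated counterpart of the category of
presentable $\cX$-categories of~\cite{MW}.

\subsection{The adjunction}

\begin{proposition}\label{topos}
For $A\in\St$, the subcategory $\Et(A)\subset(\St_{A/})^{\op}$ is closed under
$\kappa$-small colimits, and $\Spet(A)=\Ind_\kappa(\Et(A))$ is a $\kappa$-topos.
Base change makes $\Spet$ a functor $\St\to\Top^{\op}$.
\end{proposition}

\begin{proof}
Let $E=\Et(A)$ and $\bar E=\PShv(E)_\kappa$. By Lemma~\ref{cutoff}, we can form
$\Psi=\cO_{\PShv(E)}^\infty\in\Sys_\infty(\bar E)$.
We claim that $\Psi|_E$ is initial in $\Sys_\infty(E)$.
Its first level is the initial system. For $n\geq2$ and $U\in E$, the category
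$\Psi_n(U)$ has an atomic unit and is generated by the $v_\sharp\one$ with
$V\in\bar E_{/U}$. Since $\Psi_n$ is a sheaf by Proposition~\ref{descent}, those with
$V\in E_{/U}$ suffice. By Theorem~\ref{plus}, we get
$\Psi|_E\simeq(\Psi_1|_E)^\infty$, and the claim follows from
Corollary~\ref{tower}(2).

Hence $\Psi|_E$ maps to the object of $\Sys_\infty(E)$ classified by the identity
of~$E$. Let $\Psi'$ be the base change of $\Psi$ along the resulting map
$\Psi(*)\to A$. It is a left exact functor $\ell\colon\bar E\to E$ with
$\ell|_E\simeq\id$. The system $\Psi'_1$ receives a map from $\cO$, so it is a sheaf.
By Proposition~\ref{descent}, $\ell$ carries $\kappa$-small colimits to colimits in
$(\St_{A/})^{\op}$. This proves the closure assertion. It also shows that the
localization $\PShv(E)\to\Ind_\kappa(E)$ is $\Ind_\kappa(\ell)$, which is left exact.
So $\Spet(A)$ is a $\kappa$-topos.

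Finally, the tautological object of $\Sys_\infty(E)$ is now known to be levelwise a
sheaf. By Corollary~\ref{idem}, so is its base change along any $A\to A'$.
That is, $\Et(A)\to\Et(A')$ preserves $\kappa$-small colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E=\cX_\kappa$. By Corollary~\ref{tower}(1) and Propositions~\ref{descent}
and~\ref{topos}, the functor $A\mapsto\Map_{\Top^{\op}}(\cX,\Spet(A))$ classifies
the full subcategory of $\Sys_\infty(E)$ spanned by the $\Phi$ for which $\Phi_1$ is
a sheaf. By Corollaries~\ref{tower}(2) and~\ref{idem}, this subcategory has the
initial object $\cO^\infty$. So the functor is corepresented by $\infty\Shv(\cX)$.

This makes $\infty\Shv$ a functor left adjoint to $\Spet$. A morphism
$\phi\colon\cY\to\cX$ in $\Top^{\op}$ acts by the unique map
$\cO_\cY^\infty\to\cO_\cX^\infty\circ\phi$, whose first level is $\phi$ itself.
\end{proof}

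\section{Toposes of finite level}\label{s:finite}

We prove Theorem~\ref{finite}. In this section, $D_k$ denotes the $k$th level of
$\cO_\cX^\infty$.

\subsection{Affineness}

\begin{proposition}\label{affine}
Let $f\colon V\to U$ be an $(n-1)$-truncated map in $\cX_\kappa$, where $n\geq0$.
For every $k\geq n+1$, the object $[V]_U\in D_{k+1}(U)$ lies in $\langle\one\rangle$.
\end{proposition}

\begin{proof}
We use induction on~$n$. If $f$ is a monomorphism, then base change for the square
$V\times_UV\simeq V$ in the system $[-]_U$ makes $[V]_U$ a retract of~$\one$.

Let $n\geq1$, so that $k\geq2$. By the inductive hypothesis, $\Delta_*\one$ lies in
$\langle\one\rangle\subset D_k(V\times_UV)$. For $M\in D_k(V)$, the functor
$N\mapsto p_{1*}(N\otimes p_2^*M)$ preserves colimits and tensors.
It carries $\Delta_*\one$ to $M$ and $\one$ to $f^*f_*M$.
So the image of $f^*$ generates $D_k(V)$ under colimits, and $f_*$ is conservative.
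Since $f_*$ preserves colimits and satisfies the projection formula, the Barr--Beck
theorem gives $D_k(V)\simeq\Mod_{f_*\one}(D_k(U))$.
The same applies to every base change of~$f$. Hence, for all $t\colon T\to U$,
\[
  D_k(T)\otimes_{D_k(U)}D_k(V)\simeq D_k(T\times_UV).
\]
By Lemma~\ref{ff}, this is the map obtained by applying $\Gamma t^*$ to the counit
$\iota\Gamma[V]_U\to[V]_U$ in $D_{k+1}(U)$. The functors $\Gamma t^*$ are jointly
conservative, so the counit is an equivalence.
\end{proof}

\begin{lemma}\label{reflection}
The $n$-localic reflection defines a right adjoint to
$\Top_n^{\op}\subset\Top^{\op}$. If $\cX\in\Top_n$, then $\cX_\kappa$ is generated
under $\kappa$-small colimits by its $(n-1)$-truncated objects.
\end{lemma}

\begin{proof}
For $\cY\in\Top$, let $C_\cY$ be the category of $\kappa$-compact $(n-1)$-truncated
objects. It has finite limits. By Lemma~\ref{cutoff}, every $(n-1)$-truncated object
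is a $\kappa$-filtered colimit of objects of~$C_\cY$. So the $n$-localic reflection
of $\cY$ is $\Shv(C_\cY)$ for the topology of effective epimorphic families; see
\cite[Sections~6.4.3 and~6.4.5]{HTT}.

Every cover has a $\kappa$-small subcover, and a $\kappa$-small family generates a
$\kappa$-compact sieve. By Lemma~\ref{cutoff}, $\Shv(C_\cY)$ is a $\kappa$-topos, and
its $\kappa$-compact objects are generated by~$C_\cY$. This gives the second
assertion and shows that $\Shv(C_\cY)\to\cY$ lies in $\Top^{\op}$.
If $\cX\in\Top_n$, any $\cX\to\cY$ in $\Top^{\op}$ carries $C_\cX$ to $C_\cY$, so its
unique lift to $\Shv(C_\cY)$ also lies in $\Top^{\op}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}(1)]
Let $\cX\in\Top_n$ and $k\geq n+1$. Since $D_{k+1}$ is a sheaf,
Lemma~\ref{reflection} shows that $D_{k+1}(*)$ is generated by the $[V]_*$ with $V$
an $(n-1)$-truncated object. Proposition~\ref{affine} and Lemma~\ref{ff} give
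$D_{k+1}(*)\simeq\Sigma D_k(*)$. Thus $\infty\Shv(\cX)$ is the image of
$(n+1)\Shv(\cX)$ under the embedding $\CAlg((n+1)\PR)\subset\St$.
The result follows from Theorem~\ref{main} and Lemma~\ref{reflection}.
\end{proof}

\subsection{Optimality}\label{ss:optimal}

\begin{proof}[Proof of Theorem~\ref{finite}(2)]
Take $\cX=\cS$ and $K_m=K(\mathbb Z/2,m)$. The topos $\cS_{/K_m}$ is $m$-localic
\cite[Section~1.4.7]{SAG}. Morphisms $\cS_{/K_m}\to\cY$ in $\Top^{\op}$ are global
sections of the constant sheaf $K_m$ on~$\cY$. So $K_{m-1}\simeq*\times_{K_m}*$ gives
a pushout square in $\Top^{\op}$ whose vertices are $m$-localic.
Consider the following statements:
\begin{itemize}
\item[$(P_m)$] The map $D_m(*)\otimes_{D_m(K_m)}D_m(*)\to D_m(K_{m-1})$ is an
equivalence ($m\geq1$).
\item[$(Q_m)$] The image of $D_{m+1}(*)$ generates $D_{m+1}(K_m)$ under colimits
($m\geq0$).
\end{itemize}
We must show that $(P_k)$ is false.

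A relative tensor product is generated under colimits by pure tensors, so $(P_m)$
implies $(Q_{m-1})$. Suppose that $(Q_m)$ holds for some $m\geq1$. Since $\cS$ is
$0$-localic, the previous proof shows that $D_{m+1}(*)$ is generated by its unit.
Hence so is $D_{m+1}(K_m)$. By Lemma~\ref{ff},
$\Gamma\colon D_{m+1}(K_m)\to\Sigma D_m(K_m)$ is a symmetric monoidal equivalence.
Applying it to $[*]_{K_m}\otimes[*]_{K_m}\simeq[K_{m-1}]_{K_m}$ yields $(P_m)$.

Therefore $(P_k)$ implies $(Q_0)$, which says that the diagonal generates
$\cS\times\cS$ under colimits. This is false: the pairs of spaces that are both empty
or both nonempty are closed under colimits.
\end{proof}

\section{Tannaka duality}\label{s:tannaka}

Let $\cX$ be a $\kappa$-topos and $E=\cX_\kappa$. By Corollary~\ref{idem}, commutative
algebras in $2\Shv(\cX)$ are the systems that are sheaves. For $K\in E$, we now write
$[K]$ for the algebra $T\mapsto\cX_{/K\times T}$. We characterize these algebras and
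deduce Theorem~\ref{tannaka}.

\subsection{Recognizing slices}

\begin{theorem}\label{frobenius}
Let $R\in\CAlg(2\Shv(\cX))$. Suppose that its unit has a left adjoint
$\pi\colon R\to\one$ and that its multiplication $m$ has an $R\otimes R$-linear left
adjoint~$d$. Then $R\simeq[K]$ for $K=\pi(\one)$.
\end{theorem}

The hypotheses pass to slices of~$\cX$. We write $S\mapsto\underline S$ for the unit
map $\cX_{/T}\to R(T)$, and we put $\delta=d(\one)$ and
$\langle x,y\rangle=\pi(x\otimes y)$. By uniqueness of left adjoints,
$(\pi\otimes\id)d\simeq\id$. By linearity of $d$, this gives
\begin{equation}\label{dual}
  (\pi\otimes\id)\bigl((x\boxtimes\one)\otimes\delta\bigr)\simeq x,
\end{equation}
and similarly with the factors exchanged. So $\pi m$ and $\delta$ make $R$ self-dual.
We need three lemmas.

\begin{lemma}\label{cartesian}
The symmetric monoidal structure on each $R(T)$ is cartesian.
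\end{lemma}

\begin{proof}
We may assume $T=*$. The unit object is final, being the image of a final object under
a right adjoint. By self-duality and Proposition~\ref{spans}(3),
$(R\otimes R)(*)_\kappa$ embeds fully faithfully into the category of natural
transformations $R(U)_\kappa\times R(V)_\kappa\to E_{/U\times V}$.
For $\kappa$-compact $x$ and $y$, the object $x\boxtimes y$ goes to
$(a,b)\mapsto\langle x,a\rangle\times\langle y,b\rangle$.
So the square formed by $x\boxtimes y$, $x\boxtimes\one$, $\one\boxtimes y$, and
$\one\boxtimes\one$ is objectwise cartesian, hence cartesian.
Applying the right adjoint $m$ gives $x\otimes y\simeq x\times y$.
The general case follows by taking $\kappa$-filtered colimits.
\end{proof}

\begin{lemma}\label{pure}
For $M,N\in\cK(E)$, the category $(M\otimes N)(*)$ is generated under colimits by the
objects $w_\sharp(a\boxtimes b)$ with $w\colon W\to*$, $a\in M(W)_\kappa$, and
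$b\in N(W)_\kappa$.
\end{lemma}

\begin{proof}
The objects $M$ for which this holds are closed under colimits and tensors.
If $M$ is the generator of $\cK(E)$ attached to $W$, then $(M\otimes N)(*)=N(W)$, and
$b\in N(W)$ is $w_\sharp(a\boxtimes b)$ for $a$ the diagonal of~$W$.
\end{proof}

The next lemma produces enough ``points'' of~$R$.

\begin{lemma}\label{points}
There is an object $c\in R(*)$ with the following properties:
\begin{enumerate}
\item The functor $R(*)\to\cX_{/\pi(c)}$, $x\mapsto\pi(c\times x)$, is left exact.
\item The colimit of the \v Cech nerve $c^{\bullet+1}$ is final.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider tuples $\sigma=(U,a,b,\epsilon,t)$ consisting of $U\in E$, objects
$a,b\in R(U)_\kappa$, a map $\epsilon\colon a\boxtimes b\to\delta|_U$, and a section
$t$ of $\langle b,a\rangle\in\cX_{/U}$. Fix one and work over~$U$.
Put $\alpha=\langle-,a\rangle\colon R\to\one$ and regard $b$ as a morphism
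$\one\to R$. By \eqref{dual}, $\epsilon$ gives a $2$-morphism $b\alpha\to\id$, and
$t$ gives a $2$-morphism $\id\to\alpha b$. Let $e$ be the composite
$\alpha\to\alpha b\alpha\to\alpha$, and put
\[
  p=\varinjlim\bigl(\alpha\xrightarrow{e}\alpha\xrightarrow{e}\dotsb\bigr)\in\Hom(R,\one).
\]
By self-duality, $p=\langle-,c_\sigma\rangle$ for some $c_\sigma\in R(U)_\kappa$.

The functor $b\colon\cX_{/U}\to R(U)$ has a right adjoint $b^R$. The mates of
$\epsilon$ and $t$ are maps $\alpha\to b^R\to\alpha$, whose composite is $e$ by a
triangle identity. So $p\colon R(U)\to\cX_{/U}$ is also a sequential colimit of copies
of $b^R$, and it is therefore left exact. In particular, $\pi(c_\sigma)=U$.

There is moreover a map $b\to c_\sigma$. Indeed, by Lemma~\ref{cartesian} we have a map
$b\times a\to a\times a$, so $t$ gives a section of $\alpha(a)$. It maps to a section
of $p(a)\simeq\alpha(c_\sigma)$, which yields $b\to b\alpha(c_\sigma)\to c_\sigma$.

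Let $c=\coprod_\sigma u_\sharp c_\sigma$, where $\sigma$ runs over the set of
equivalence classes of tuples. Then $\pi(c)=\coprod_\sigma U$, and the component of
$\pi(c\times x)$ over $U$ is $p(u^*x)$. This proves~(1).

Let $j=|c^{\bullet+1}|$, and let $\mathcal J$ be the class of $x\in R(*)$ for which
$x\times j\to x$ is an equivalence. It is closed under colimits. It contains every
object that maps to~$c$, since then $x\times c^{\bullet+1}\to x$ is split.
Hence $j\in\mathcal J$, so $j$ is subterminal and $\mathcal J$ consists of the objects
that map to~$j$.

We claim that $m(z)\in\mathcal J$ whenever $z\in(R\otimes R)(*)$ admits a map
to~$\delta$. The objects $z$ satisfying this implication are closed under colimits.
By Lemma~\ref{pure}, we may assume $z=w_\sharp(a\boxtimes b)$, so that we have a map
$\epsilon\colon a\boxtimes b\to\delta|_W$. Let $v\colon U\to W$ be the object
$\langle b,a\rangle\in E_{/W}$. Pulling back along $v$ and taking the tautological
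section gives a tuple~$\sigma$. In $R(W)$ we then have maps
\[
  a\times b\to\underline U\times b\simeq v_\sharp v^*b\to v_\sharp c_\sigma .
\]
So $m(z)=w_\sharp(a\times b)$ maps to $c$, which proves the claim.

Taking $z=\delta$ and using the unit $\one\to md(\one)$, we get a map $\one\to j$.
This proves~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frobenius}]
Let $\tilde\pi\colon R(*)\to\cX_{/K}$ be the lift of $\pi$, and let $c$ be as in
Lemma~\ref{points}. By property~(1), for each projection $c^{i+1}\to c$ we have
\[
  \pi(c^{i+1}\times x)\simeq\pi(c^{i+1})\times_{\pi(c)}\pi(c\times x).
\]
So $\pi(c^{\bullet+1}\times x)\to\pi(c^{\bullet+1})$ is a cartesian map of simplicial
objects of~$\cX$. By property~(2), its colimit is $\pi(x)\to K$.
Descent in $\cX$ shows that $\pi(c\times x)\simeq\pi(c)\times_K\pi(x)$, and
$\pi(c)\to K$ is an effective epimorphism. Hence $\tilde\pi$ is left exact.

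The right adjoint of $\tilde\pi$ is $S\mapsto\underline S\times_{\underline K}\one$.
By left exactness, $\tilde\pi$ carries this object to
$(S\times K)\times_{K\times K}K\simeq S$. So the counit is an equivalence.

It remains to see that $\tilde\pi$ is conservative. Suppose that it inverts
$\phi\colon x\to y$. For $a\in R(W)$, we have
\[
  w_\sharp\langle w^*x,a\rangle\simeq\pi(x\times w_\sharp a)
  \simeq\pi(x)\times_K\pi(w_\sharp a),
\]
so $\langle w^*\phi,a\rangle$ is an equivalence. It follows that
$(\pi\otimes\id)((\phi\boxtimes\one)\otimes z)$ is an equivalence for
$z=w_\sharp(a\boxtimes b)$. By Lemma~\ref{pure}, this holds for all~$z$.
Taking $z=\delta$ and using \eqref{dual}, we see that $\phi$ is an equivalence.

Thus $\tilde\pi$ is an equivalence. The same argument over each $T\in E$ shows that
the natural transformation $R(T)\to\cX_{/K\times T}$ induced by $\pi$ is an
equivalence. Both sides are cartesian, so it is an equivalence of systems.
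\end{proof}

\subsection{Full faithfulness}

\begin{proof}[Proof of Theorem~\ref{tannaka}]
We first show that $[-]\colon E^{\op}\to\CAlg(2\Shv(\cX))$ is fully faithful.
A morphism $[K]\to[K']$ of underlying objects is a span $K\leftarrow S\to K'$ in~$E$.
Since both algebras are cartesian, algebra maps are exactly the morphisms that
preserve finite products \cite[Corollary~2.4.1.9]{HA}.
A span preserves the final object if and only if $S\to K'$ is an equivalence.
It is then pullback along a map $K'\to K$ and preserves all finite products.

Now let $\cY$ be another $\kappa$-topos. By Proposition~\ref{spans}(1) and
Corollary~\ref{idem}, a morphism $2\Shv(\cY)\to2\Shv(\cX)$ in $\R_2$ is the same as a
multiplicative $2\Shv(\cX)$-valued system $F$ on $\cY_\kappa$ such that $\Gamma F$ is a
sheaf. The unit and the multiplication of $F(V)$ are induced by $V\to*$ and by the
diagonal of~$V$. So Theorem~\ref{frobenius} applies to $F(V)$, and we obtain
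$F\simeq[\phi(-)]$ for a unique functor $\phi\colon\cY_\kappa\to\cX_\kappa$.

Evaluating the base change maps of $F$ on final objects shows that $\phi$ preserves
pullbacks. Multiplicativity shows that it preserves the final object.
By Corollary~\ref{idem}, the condition that $\Gamma F$ is a sheaf says that $\phi$
preserves $\kappa$-small colimits. So $\phi$ is a morphism in $\Top^{\op}$.
Conversely, for any such $\phi$, the morphism $2\Shv(\phi)$ corresponds to the system
$[\phi(-)]$. Hence $2\Shv$ is an equivalence on mapping spaces.
\end{proof}

\end{document}
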